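# A Short Proof of Randomized Black-Box PIT for Small Depth +-Regular Non-commutative Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Bharadwaj and Raja showed that a non-zero non-commutative polynomial computed by a $+$-regular circuit of size $s$ and depth $d$ is not an identity for matrices of dimension $s^{O(d^2)}$, over a sufficiently large field. We give a self-contained proof of about one page, which also lowers the dimension to $s^{(d-1)/2}$. It works over every field with more elements than the degree of the polynomial.

The proof removes the leftmost factors from a sum of products. If these factors are proportional, their removal costs nothing, because a non-zero value at generic matrices is invertible. Otherwise it costs one diagonal block, and the number of summands drops.

## 1 Introduction

Let $\mathbb F$ be a field and $X=\{x_1,\dots,x_n\}$. We write $\mathbb F\langle X\rangle$ for the ring of non-commutative polynomials, which has the words over $X$ as a basis and concatenation as its product. The study of computation in this ring goes back to Hyafil [Hya77] and Nisan [Nis91]. In black-box polynomial identity testing (PIT), we must decide whether a circuit computes the zero polynomial by evaluating it on matrices.

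By the Amitsur–Levitzki theorem [AL50], a non-zero polynomial of degree less than $2N$ does not vanish on $\mathbb M_N(\mathbb F)$. Bogdanov and Wee [BW05] turned this into an efficient randomized test for circuits of polynomial degree. However, a small circuit can have exponential degree and doubly exponentially many monomials. Arvind, Joglekar, Mukhopadhyay and Raja [AJMR19] introduced $+$-regular circuits, which allow both, and proved that dimension $s$ suffices for size $s$ and depth 3.

Bharadwaj and Raja [BR24] proved that dimension $s^{O(d^2)}$ suffices at depth $d$. For each layer they compose four substitution automata, which restructure the polynomial, modify its coefficients, sparsify its products and make it commutative.

Lakhani and Saxena [LS26] later obtained a dimension polylogarithmic in the size for all homogeneous circuits of constant depth. As summarized in their abstract, they analyze the subformulas of a formula simultaneously over a Hadamard algebra, and recover the $+$-regular case by an exponential-size simulation. Their theorem covers a wider model, and we do not reprove it. The argument below uses no automaton composition, Hadamard algebra or simulation.

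### Our results

We use the model of [AJMR19], with the conventions of [BR24].

**Definition 1.1 ($+$-regular circuits).** Consider a homogeneous non-commutative circuit whose $\times$ gates have two ordered inputs and whose $+$ gates compute arbitrary linear combinations of their inputs. It is *$+$-regular* if its $+$ gates form layers $\mathcal L_1,\dots,\mathcal L_{d^+}$, from bottom to top, such that:

1. each path from an input to the output meets every layer exactly once, and the output lies in $\mathcal L_{d^+}$;
2. the gates of $\mathcal L_i$, and the gates feeding them, have a common syntactic degree $e_i$;
3. the gates of $\mathcal L_1$ compute homogeneous linear forms, and $e_1=1$.

The *size* $s$ is the number of gates. The *depth* is $d=2d^+-1$: all the $\times$ gates between two consecutive layers count as one level, however deeply they are nested.

Condition 3 is a normalization, obtained by putting a $+$ gate of fan-in one above each variable if necessary. The degree of the output is at most $2^s$.

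**Theorem 1.** *Let $f\in\mathbb F\langle X\rangle$ have degree at most $D$ and be computed by a $+$-regular circuit of size $s$ and depth $d$. Let $|\mathbb F|>D$ and $N=s^{(d-1)/2}$. Then $f\ne0$ if and only if $f$ is not identically zero on $\mathbb M_N(\mathbb F)$.*

This implies the main theorem of [BR24], for every depth and in every characteristic. At depth 3 it gives the dimension $s$ of [AJMR19]. At depth 5 it gives $s^2$, where [BR24] has $s^6$.

### 1.1 Outline of the Proof: High-level Idea

We carry one statement up the circuit: *no non-zero polynomial in the linear span of the current layer vanishes on generic $k\times k$ matrices.* A polynomial in the span of the next layer is a combination of $t\le s$ products of these polynomials. We show that dimension $tk$ detects it, by examining the leftmost factors of the $t$ products.

**Step 1: Removing a Common Factor.** If the leftmost factors are proportional, we pull one out. Its value at generic matrices is invertible, so no extra dimension is needed. This invertibility is due to Amitsur [Ami55]. We include a one-paragraph proof, which is the classical argument by twisted polynomial rings written in coordinates.

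**Step 2: Separating Independent Factors.** Otherwise, a block triangular substitution evaluates the leftmost factors on one block and the rest of each product on the other. Such substitutions are classical; see Lewin [Lew74]. As in [AJMR19], the exponent of a commuting variable records where the change of block occurs. A change at the wrong position contributes to a different power of that variable, so it cannot cancel the term we want. This is why the spurious monomials of [BR24] need no treatment here.

**Step 3: Counting the Blocks.** Each use of Step 2 eliminates a summand, so $t$ blocks suffice, however long the products are. The regrouping of summands that shows this comes from the depth-3 argument of [AJMR19, Lemma 6.2], and is also used in [BR24].

Our contribution is the choice of invariant, together with the observation that Steps 1 and 2 let the depth-3 induction run at every layer.

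## 2 Preliminaries

### 2.1 Generic Matrices

The *generic $k\times k$ matrices* are $Y=(Y_1,\dots,Y_n)$, where the entries $(Y_\ell)_{pq}=y_{\ell,p,q}$ are distinct commuting variables.

**Definition 2.1.** A polynomial $g\in\mathbb F\langle X\rangle$ is *$k$-visible* if $g(Y)\neq0$ for the generic $k\times k$ matrices $Y$. A linear space of polynomials is *$k$-visible* if all its non-zero elements are.

If $g(M)\ne0$ for some tuple $M$ of $k\times k$ matrices over a commutative $\mathbb F$-algebra, then $g$ is $k$-visible, since $g(M)$ is a specialization of $g(Y)$. Padding with zero rows and columns then shows that a $k$-visible polynomial is $k'$-visible for all $k'\ge k$. We use both facts freely.

### 2.2 The Polynomial Identity Lemma

This is the only result we use without proof.

**Lemma 2.2 ([DL78, Zip79, Sch80]).** *A non-zero commutative polynomial of degree at most $D$ vanishes with probability at most $D/|S|$ when its variables are drawn independently and uniformly from a finite non-empty subset $S$ of the field.*

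## 3 Black-Box PIT for Sums of Products

### 3.1 Step 1: Removing a Common Factor

**Lemma 3.1 (Product Lemma; Amitsur).** *If $g$ and $h$ are $k$-visible, then $gh$ is $k$-visible.*

The proof is in Appendix A.

### 3.2 Step 2: Separating Independent Factors

**Lemma 3.2 (Separation Lemma).** *Let $V$ be an $a$-visible space of homogeneous polynomials of degree $e\ge1$, and let $v_1,\dots,v_r\in V$ be linearly independent. If at least one of $h_1,\dots,h_r\in\mathbb F\langle X\rangle$ is $b$-visible, then $\sum_{j=1}^r v_jh_j$ is $(a+b)$-visible.*

The proof is in Appendix B.

### 3.3 Step 3: Counting the Blocks

**Lemma 3.3 (Layer Lemma).** *Let $V$ be a $k$-visible space of homogeneous polynomials of degree $e\ge1$. Let $f\neq0$ be a linear combination of $t$ products, each of $m$ elements of $V$. Then $f$ is $tk$-visible.*

*Proof.* We use induction on $m$, for all $t$ at once. If $m=0$, then $f$ is a non-zero scalar and the claim holds.

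For $m\ge1$, write $f=\sum_{i=1}^t v_iP_i$, where $v_i\in V$ and $P_i$ is a scalar multiple of a product of $m-1$ elements of $V$. Renumber the terms so that $v_1,\dots,v_r$ is a basis of the span of $v_1,\dots,v_t$. For $i>r$, write $v_i=\sum_{j\le r}c_{ij}v_j$ with $c_{ij}\in\mathbb F$. Then

$$
f=\sum_{j=1}^r v_jh_j,\qquad\text{where}\qquad h_j=P_j+\sum_{i=r+1}^t c_{ij}P_i .
$$

Since $f\ne0$, some $h_j$ is non-zero. It is a combination of $t-r+1$ products of length $m-1$, so it is $(t-r+1)k$-visible by induction.

- **Case 1: $r=1$.** Here $f=v_1h_1$, and both factors are $tk$-visible. By Lemma 3.1, so is $f$.
- **Case 2: $r\ge2$.** By Lemma 3.2, $f$ is $(t-r+2)k$-visible, and $t-r+2\le t$. ∎

## 4 Black-Box Randomized PIT for Small Depth +-Regular Circuits

### 4.1 Proof of Theorem 1

The zero polynomial vanishes on all matrices, so assume $f\neq0$. Let $V_i$ be the span of the polynomials computed in $\mathcal L_i$. Its elements are homogeneous of degree $e_i\geq 1$. We show by induction that $V_i$ is $s^{i-1}$-visible.

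- **Base Case.** A non-zero linear form stays non-zero when its variables commute. Hence $V_1$ is $1$-visible.
- **Inductive Step.** Let $i\ge2$. At most $s$ gates feed $\mathcal L_i$, and every element of $V_i$ is a linear combination of the polynomials they compute. Only $\times$ gates lie between $\mathcal L_{i-1}$ and $\mathcal L_i$. So each of these polynomials is, up to a scalar, a product of $e_i/e_{i-1}$ elements of $V_{i-1}$. Lemma 3.3 with $k=s^{i-2}$ and $t\le s$ shows that $V_i$ is $s^{i-1}$-visible.

Since $f\in V_{d^+}$ and $d^+-1=(d-1)/2$, the polynomial $f$ is $N$-visible. Thus some entry of $f(Y)$ is a non-zero commutative polynomial of degree at most $D$. As $|\mathbb F|>D$, Lemma 2.2 gives a point over $\mathbb F$ at which this entry is non-zero. That point is a tuple in $\mathbb M_N(\mathbb F)^n$ on which $f$ does not vanish. ∎

### 4.2 The Randomized Identity Test

Fix a set $S$ of $2^{s+1}$ elements in $\mathbb F$ or an extension field. Query the black box once, on $N\times N$ matrices with independent uniform entries from $S$, and report "non-zero" exactly when the value is non-zero.

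The answer is always correct if $f=0$. If $f\ne0$, then $f$ is $N$-visible and has degree at most $2^s$, so Lemma 2.2 bounds the error probability by $1/2$. The test samples $ns^{d-1}$ field elements, and it runs in polynomial time for every constant depth.

## 5 Discussion

The dimension in Lemma 3.3 depends on neither the degree of the factors nor the length of the products. If $t_i$ gates feed $\mathcal L_i$, the same proof therefore gives $N=t_2t_3\cdots t_{d^+}$, whatever the number of other $\times$ gates.

The argument still loses a factor at each layer. It does not decide whether dimension $\mathrm{poly}(s)$ suffices for $+$-regular circuits of unbounded depth, or for general non-commutative circuits.

## Appendix A: Proof of Lemma 3.1 (Step 1)

Let $Y$ be the generic $k\times k$ matrices, and put $G=g(Y)\ne0$. It suffices to show that $\det G\neq0$. Then $G$ is invertible over the field of rational functions in the entries of $Y$, and so $G\,h(Y)\ne0$.

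Index rows and columns by $\mathbb Z/k\mathbb Z$. Give $y_{\ell,p,q}$ the weight $(q-p)\bmod k\in\{0,\dots,k-1\}$. The weight of a monomial is the integer sum of the weights of its factors. Each monomial of $G_{pq}$ is a product of variables along a walk from $p$ to $q$, so its weight is congruent to $q-p$ modulo $k$.

Let $w$ be the least weight of a monomial occurring anywhere in $G$, and let $H\neq0$ be obtained from $G$ by keeping only the terms of weight $w$. By the congruence, $H_{pq}=0$ unless $q=p+w$ in $\mathbb Z/k\mathbb Z$. The renaming $y_{\ell,p,q}\mapsto y_{\ell,p+1,q+1}$ preserves weights and sends $G_{pq}$ to $G_{p+1,q+1}$. Since one of the $k$ entries $H_{p,p+w}$ is non-zero, all of them are. By minimality of $w$, the part of $\det G$ of weight $kw$ is

$$
\det H=\pm\prod_{p}H_{p,p+w}\ne0. \qquad ∎
$$

## Appendix B: Proof of Lemma 3.2 (Step 2)

Put $f=\sum_jv_jh_j$. Let $A$ and $B$ be tuples of generic matrices of dimensions $a$ and $b$, in disjoint sets of variables. Let $z$ be one more commuting variable, and let $E\in\mathbb F^{a\times b}$ be a matrix to be chosen below. For $x_\ell$ substitute

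$$
M_\ell=\begin{pmatrix} zA_\ell & zA_\ell E\\ 0 & B_\ell\end{pmatrix}.
$$

The upper right block of $M_{\ell_1}\cdots M_{\ell_L}$ is

$$
\sum_{i=1}^{L} z^i\,A_{\ell_1}\cdots A_{\ell_i}\,E\,B_{\ell_{i+1}}\cdots B_{\ell_L}.
$$

Every word of every $v_j$ has length exactly $e$. Hence the coefficient of $z^e$ in the upper right block of $f(M)$ is

$$
T=\sum_{j=1}^r v_j(A)\,E\,h_j(B).
$$

It remains to choose $E$ so that $T\ne0$. By hypothesis, there is a position $(p,q)$ at which the entries $\beta_j=h_j(B)_{pq}$ are not all zero. The matrices $v_j(A)$ are linearly independent over $\mathbb F$, because the $v_j$ are independent and $V$ is $a$-visible. Therefore

$$
U=\sum_{j=1}^r\beta_j\,v_j(A)\neq0 .
$$

Indeed, take a monomial in the variables of $B$ that occurs in some $\beta_j$. Its coefficient in $U$ is a non-trivial $\mathbb F$-linear combination of the $v_j(A)$.

Let column $c$ of $U$ be non-zero, and let $E$ have a $1$ at position $(c,p)$ and zeros elsewhere. Then column $q$ of $T$ equals column $c$ of $U$. So $f(M)\neq0$, and $f$ is $(a+b)$-visible. ∎
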